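\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Words with independent values in $\SL_2(\FF_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a free group of finite rank. It has been conjectured, in response to a question of Lubotzky, that two words of $F$ whose values in $\SL_2(\FF_p)$ are independent for every prime $p$ lie in complementary free factors of $F$. We prove this up to index two: such words lie in complementary free factors of a subgroup of index at most $2$. We prove the conjecture itself when $F$ has rank at most $3$, and in every rank when one of the words is a power of a primitive element. The results hold for finitely generated subgroups in place of words. They come from comparing $p$-adic limits of point counts with chromatic polynomials of Whitehead graphs.
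\end{abstract}

\section{Introduction}\label{S:intro}
Let $F$ be a free group of finite rank and let $G$ be a finite group. Choose $\rho\in\Hom(F,G)$ uniformly at random. Finitely generated subgroups $H_1,\dots,H_k\subseteq F$ are \emph{independent in $G$} if the restrictions $\rho|_{H_1},\dots,\rho|_{H_k}$ are mutually independent random variables. They are \emph{freely separated} in $F$ if there is a decomposition
\[
F=F_1*\dots*F_k\qquad\text{with } H_i\subseteq F_i \text{ for all } i,
\]
where trivial factors are allowed. We apply both terms to words by passing to the cyclic subgroups they generate. Freely separated subgroups are clearly independent in every finite group. For pairs of words the converse is proved in \cite{Ind}. How many finite groups does one need in order to see it?

Lubotzky asked about the groups $\SL_2(\FF_p)$, and it is conjectured in \cite[\S1.2]{Ind} that two words which are independent in $\SL_2(\FF_p)$ for every prime $p$ are freely separated. Half of the primes would not be enough. As observed there, $g\mapsto g^5$ permutes $\SL_2(\FF_p)$ when $p\equiv\pm2\pmod 5$. For these primes the words $x$ and $xy^5$ are therefore independent, although they are dependent in $\ZZ/5\ZZ$.

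\subsection{Statement of results}\label{SS:results}
A finitely generated subgroup $H\subseteq F$ lies in a smallest free factor $L(H)$, whose rank we denote by $r(H)$. The image of $H$ in the abelianization of $F$ has rank at most $r(H)$, and we call $H$ \emph{tight} if equality holds. For instance, a subgroup of finite index in a free factor is tight. In particular $H$ is tight whenever $r(H)\le1$.

Our main theorem says that independent subgroups always fix the two ends of an edge in a free splitting of $F$.

\begin{theorem}\label{T:main}
Let $H_1,H_2\subseteq F$ be finitely generated subgroups that are independent in $\SL_2(\FF_p)$ for a set of primes $p$ of density one. Then
\begin{equation}\label{E:add}
r(\langle H_1,H_2\rangle)=r(H_1)+r(H_2),
\end{equation}
and either
\begin{itemize}
\item[(i)] $H_1$ and $H_2$ are freely separated in $F$, or
\item[(ii)] neither $H_1$ nor $H_2$ is tight, and there is a decomposition $F=A*\langle t\rangle*B$ with
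\[
H_1\subseteq A,\qquad H_2\subseteq tAt^{-1},\qquad \rk A=r(H_1)+r(H_2)-1 .
\]
\end{itemize}
\end{theorem}

Here $\langle t\rangle$ is infinite cyclic. Case (ii) turns into case (i) in a double cover, which gives the conjecture up to index two.

\begin{corollary}\label{C:index}
Under the hypothesis of Theorem~\ref{T:main}, the subgroups $H_1$ and $H_2$ are freely separated in a subgroup of index at most $2$ in $F$.
\end{corollary}

In many situations case (ii) cannot occur, and we obtain the conjectured criterion exactly.

\begin{theorem}\label{T:criterion}
Let $H_1,\dots,H_k$ be nontrivial finitely generated subgroups of $F$. Suppose that at most one of them is not tight, or that $k\ge \rk F-1$. Then $H_1,\dots,H_k$ are freely separated in $F$ if and only if they are independent in $\SL_2(\FF_p)$ for a set of primes of density one.
\end{theorem}

Taking $k=2$, we see that the conjecture is true in free groups of rank at most $3$. It is also true in every rank if one of the two words is a power of a primitive element.

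\begin{remark}
We fall short of the full conjecture, since we do not exclude case (ii) when $\rk F\ge4$. We know of no independent pair of this kind. The case is discussed in Section~\ref{SS:example}.
\end{remark}

\subsection{Related results}
Puder and Parzanchevski \cite{PP} proved that a subgroup $H$ is a free factor if $\rho|_H$ is uniformly distributed for every finite group $G$. Puder \cite{Pu} had earlier treated the subgroups with $\rk H\ge\rk F-1$. In both papers the witnesses are symmetric groups of unbounded degree. The work closest to ours is \cite{Ind}, which poses the problem considered here.

Word maps on $\SL_2(\FF_q)$, and on groups of Lie type of bounded rank, have been studied by Bandman and Kunyavskii \cite{BK} and by Larsen, Shalev and Tiep \cite{LST}, among others. Those papers concern approximate equidistribution, which is governed by the leading terms of point counts. We look at the opposite end, at what would be the constant term if the count were a polynomial in $q$.

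Our tools are classical. Lemma~\ref{L:sign} is the $p$-adic counterpart of the fact that the boundary complex of a smooth affine variety has reduced rational homology in a single degree (see \cite{Pay}). The quadric compactification of $\SL_2$ has been applied to character varieties by Komyo \cite{Ko} and by Whang \cite{Wha}. Our divisibility arguments by conjugation are in the spirit of Solomon \cite{So}. The link with free groups is made by combining Crapo's theorem on chromatic polynomials \cite{Cr} with Whitehead's analysis of cut vertices \cite{Wh}, in the form given by Stallings \cite{St}.

\subsection{Notation and conventions}\label{SS:notation}
Subgroups of $F$ are always finitely generated. The \emph{letters} of a basis are its elements and their inverses. We use freely that an intersection of free factors is a free factor, and that a free factor $A$ is malnormal: $A\cap gAg^{-1}=1$ for $g\notin A$. If $L$ is a free factor of $F$, then $\rho|_L$ is uniformly distributed in $\Hom(L,G)$. So for subgroups of $L$, independence means the same in $L$ as in $F$. The same is true of $r(H)$ and of tightness.

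Graphs are finite and have no loops. A graph is \emph{$2$-connected} if it has at least two vertices, is connected, and has no cut vertex. Thus a single edge is $2$-connected.

Once an odd prime $p$ has been fixed, $q$ runs through the sequence $p^{m!}$, $m\ge1$, and all limits are taken in $\QQ_p$ as $m\to\infty$. We then write $G=\SL_2(\FF_q)$. Note that $|G|=q(q^2-1)$ tends to $0$. The points $\infty,0\in\PP^1$ are the lines spanned by the first and second standard basis vectors. The upper triangular unipotent matrices form a subgroup $U\subseteq G$ of order $q$, which fixes $\infty$. The centralizer in $G$ of any nontrivial element of $U$ is $\pm U$.

\section{Some point counting}\label{S:count}
Fix an odd prime $p$. The aim of this section is Proposition~\ref{P:graph}, which produces events whose probabilities have as large a $p$-adic denominator as possible.

\subsection{Constant terms}
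Let $X$ be a separated scheme of finite type over $\FF_p$ of dimension $d$, and let $\ell\ne p$ be prime. By a theorem of Deligne \cite[\S5]{De}, the eigenvalues of Frobenius on $H^i_c(X_{\overline{\FF}_p},\QQ_\ell)$ are algebraic integers, and for $i>d$ they are divisible by $p^{i-d}$. Fix an embedding $\overline\QQ\subseteq\overline\QQ_p$, and let $u_i$ be the number of these eigenvalues, with multiplicity, that are $p$-adic units. For an algebraic integer $\alpha$, the powers $\alpha^{m!}$ tend to $1$ if $\alpha$ is a $p$-adic unit and to $0$ otherwise. The Grothendieck--Lefschetz trace formula therefore shows that the limit
\[
c(X):=\lim |X(\FF_q)|=\sum_i(-1)^iu_i
\]
exists and is an integer. We call it the \emph{constant term} of $X$.

\begin{lemma}\label{L:sign}
Let $X$ be smooth and affine of pure dimension $d$. Then $(-1)^dc(X)\ge0$. If $D\subseteq X$ is a smooth divisor, possibly empty, then $|c(X-D)|\ge|c(D)|$.
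\end{lemma}
\begin{proof}
By Artin's vanishing theorem and Poincar\'e duality, $H^i_c$ vanishes for $i<d$. By Deligne's theorem, $u_i=0$ for $i>d$. Hence $c(X)=(-1)^du_d$. Applying this to both $X$ and $D$, we get
\[
(-1)^dc(X-D)=(-1)^dc(X)+(-1)^{d-1}c(D)=|c(X)|+|c(D)|. \qedhere
\]
\end{proof}

By an \emph{event} we mean a subset $E\subseteq\Hom(F,G)$, given for each $q$. Its probability is denoted $P(E)$.

\begin{definition}
An event $E$ has \emph{order $k$} if $|G|^kP(E)$ converges to a nonzero limit. It has \emph{order at most $k$} if $|G|^kP(E)\in\ZZ_p$ for all $q$.
\end{definition}

Since $|G|\to0$, an event of order $k$ cannot have order at most $k-1$. Orders add under intersection of independent events, and so do upper bounds for orders.

\begin{lemma}\label{L:upper}
Let $E$ be an event that depends only on $\rho|_H$. Then $E$ has order at most $r(H)$. Suppose further that $E$ is stable under conjugation by $U$, and that for some $w\in H$ we have $\tr\rho(w)\ne\pm2$ for all $\rho\in E$. Then $E$ has order at most $r(H)-1$.
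\end{lemma}
\begin{proof}
Regard $E$ as a subset of $\Hom(L(H),G)$. Its cardinality is $|G|^{r(H)}P(E)$, which proves the first statement. Under the further hypotheses $\rho(w)\notin\pm U$ for all $\rho\in E$. So $U$ acts freely on this subset, and its cardinality is divisible by $q$.
\end{proof}

\subsection{Tests and their graphs}
To a nontrivial element $w\in F$ we attach three conditions on $\rho$:
\[
T(w)\colon\ \tr\rho(w)\ne\pm2,\qquad
N_\infty(w)\colon\ \rho(w)\infty\ne\infty,\qquad
N_0(w)\colon\ \rho(w)0\ne0 .
\]
A \emph{test} is a finite set of such conditions. We use the same name for the event that all of them hold. The condition $T(w)$ depends only on the conjugacy class of $w$.

\begin{definition}
Fix a basis of $F$. The \emph{graph} of a test has as vertices the letters of the basis, together with $0$ and $\infty$. It has the edge $\{0,\infty\}$ and the following further edges.
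\begin{itemize}
\item[(i)] For a condition $T(w)$, let $s_1\cdots s_l$ be the cyclic reduction of $w$. We add $\{s_j^{-1},s_{j+1}\}$ for $1\le j<l$, and $\{s_l^{-1},s_1\}$.
\item[(ii)] For a condition $N_v(w)$ with $v\in\{0,\infty\}$, let $s_1\cdots s_l$ be the reduced word for $w$. We add $\{s_j^{-1},s_{j+1}\}$ for $1\le j<l$, and $\{v,s_1\}$ and $\{s_l^{-1},v\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:graph}
Let $F$ have rank $n\ge1$. If the graph $\Gamma$ of a test is $2$-connected for some basis of $F$, then the test has order $n$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_n$ be the basis. The test defines an open subscheme $X\subseteq\SL_2^n$ over $\FF_p$, and we must show that $c(X)\ne0$.

Let $Q\subseteq\PP^4$ be the smooth quadric of points $[M:z]$, where $M$ is a $2\times2$ matrix with $\det M=z^2$. The complement of $\partial Q=\{z=0\}$ is $\SL_2$, and $M\mapsto(\im M,\ker M)$ identifies $\partial Q$ with $\PP^1\times\PP^1$. For a point $([M_i:z_i])_i$ of $Q^n$, put $M(x_i)=M_i$, let $M(x_i^{-1})$ be the adjugate of $M_i$, and put $z(x_i^{\pm1})=z_i$. These are linear in $(M_i,z_i)$. Extend $M$ and $z$ multiplicatively to reduced words. On $\SL_2^n$ the conditions $T(w)$, $N_\infty(w)$ and $N_0(w)$ say that the multihomogeneous forms
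\begin{equation}\label{E:forms}
(\tr M(w))^2-4z(w)^2,\qquad M(w)_{21},\qquad M(w)_{12},
\end{equation}
respectively, do not vanish. In the first form we take $w$ cyclically reduced.

Let $f$ be the product of the forms \eqref{E:forms} over all conditions of the test. Since $\Gamma$ has no isolated vertex, $f$ has positive degree on every factor of $Q^n$. Thus it is a section of an ample line bundle, and $V=Q^n-\{f=0\}$ is affine. For $0\le j\le n$ put
\[
V_j=V\cap\big((\partial Q)^j\times\SL_2^{\,n-j}\big),
\]
so that $V_0=X$. For $j<n$ the union $V_j\cup V_{j+1}$ is open in $(\partial Q)^j\times Q\times\SL_2^{\,n-j-1}$, hence smooth of pure dimension. It is also affine, being closed in the complement of a Cartier divisor in $V$. It contains $V_{j+1}$ as a smooth divisor. Lemma~\ref{L:sign} now gives
\[
|c(X)|=|c(V_0)|\ge|c(V_1)|\ge\dots\ge|c(V_n)| .
\]

It remains to count the points of $V_n$. On $(\partial Q)^n$, assign to each letter $s$ the point $\kappa(s)=\im M(s)\in\PP^1$. Taking the adjugate of a matrix of rank one exchanges its image and kernel, so $\ker M(s)=\kappa(s^{-1})$. Thus $\kappa$ identifies $(\partial Q)^n$ with the space of all maps from the letters to $\PP^1$. For a reduced word $w=s_1\cdots s_l$, the product $M(w)$ is nonzero exactly when $\kappa(s_j^{-1})\ne\kappa(s_{j+1})$ for all $j<l$. In that case it has image $\kappa(s_1)$ and kernel $\kappa(s_l^{-1})$.

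A matrix of rank one has nonzero trace exactly when its image and kernel differ. Its $(2,1)$ entry is nonzero exactly when both differ from $\infty$, and its $(1,2)$ entry is nonzero exactly when both differ from $0$. So $V_n(\FF_q)$ is the set of proper colourings of $\Gamma$ by $\PP^1(\FF_q)$ in which the vertices $0$ and $\infty$ receive the colours $0$ and $\infty$. If $\chi_\Gamma$ is the chromatic polynomial, it follows that
\[
|V_n(\FF_q)|=\frac{\chi_\Gamma(q+1)}{(q+1)q},\qquad c(V_n)=\chi_\Gamma'(1).
\]
Up to sign $\chi'_\Gamma(1)$ is the beta invariant of $\Gamma$, and by Crapo's theorem \cite{Cr} the beta invariant of a $2$-connected graph is positive.
\end{proof}

\subsection{From primes to prime powers}
Constant terms involve the extensions of one prime field, while our hypothesis involves many prime fields. The next lemma passes from the second to the first.

\begin{lemma}\label{L:powers}
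Suppose $H_1,H_2\subseteq F$ are independent in $\SL_2(\FF_p)$ for a set of primes of density one. Then they are independent in $\SL_2(\FF_{p^e})$ for all sufficiently large $p$ and all $e\ge1$.
\end{lemma}
\begin{proof}
Let $k$ be a finite field and put $\Omega=\Hom(F,\SL_2(k))$. Given $\sigma_i\in\Hom(H_i,\SL_2(k))$, let $m_i$ be the number of $\rho\in\Omega$ extending $\sigma_i$, and let $m_{12}$ be the number extending both. Independence says that $\sum(|\Omega|m_{12}-m_1m_2)^2=0$, the sum being over all pairs $(\sigma_1,\sigma_2)$. Equivalently,
\[
|\Omega|^2\sum m_{12}^2+\sum m_1^2m_2^2=2|\Omega|\sum m_{12}m_1m_2 .
\]
Each sum counts tuples of homomorphisms subject to finitely many equalities between values of words. Hence the two sides are $|Y(k)|$ and $|Y'(k)|$ for schemes $Y,Y'$ of finite type over $\ZZ$. By \cite[Theorem 1.3]{Se12}, if two such schemes have the same number of $\FF_p$-points for a set of primes of density one, then they have the same number of $\FF_{p^e}$-points for all large $p$ and all $e$.
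\end{proof}

\section{Some free group theory}\label{S:free}
\subsection{Whitehead graphs}
Let $S$ be a finite nonempty set of nontrivial elements in a free group $L$ of finite rank. We call $S$ \emph{separable} in $L$ if $L=L'*L''$, with both factors nontrivial, and each element of $S$ is conjugate into $L'$ or $L''$. The \emph{Whitehead graph} of $S$ in a given basis has the letters as vertices, and its edges are those contributed by the conditions $T(u)$ for $u\in S$.

\begin{lemma}\label{L:whitehead}
Suppose $S$ is not separable in $L$, and let $w\in S$. There is a basis of $L$ in which $w$ is cyclically reduced and the Whitehead graph of $S$ is $2$-connected. In this basis the test
\[
\{T(u):u\in S\}\cup\{N_0(w),N_\infty(w)\}
\]
also has a $2$-connected graph.
\end{lemma}
\begin{proof}
If the Whitehead graph is disconnected, then $S$ is separable. If it is connected and has a cut vertex, then a change of basis lowers the total cyclically reduced length of $S$ (\cite{Wh}, \cite[\S2]{St}). So the graph is $2$-connected in a basis that minimizes this length. Conjugating the basis does not change the graph, and we may conjugate it so that $w=s_1\cdots s_l$ is cyclically reduced. In the graph of the test, each of $0$ and $\infty$ is then joined to the two distinct vertices $s_1$ and $s_l^{-1}$.
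\end{proof}

For a nontrivial subgroup $H$, choose generators $h_1,\dots,h_m$, and let $S(H)$ be the set of nontrivial elements among the $h_i$ and the $h_ih_j$. If $H$ acts on a tree and each element of $S(H)$ fixes a vertex, then $H$ fixes a vertex \cite[I.6.5]{Se80}. Applying this to the Bass--Serre tree of a free product, we obtain:
\begin{equation}\label{E:elliptic}
\text{if each element of $S(H)$ is conjugate into a factor of $L'*L''$, then so is $H$.}
\end{equation}
In particular $S(H)$ is not separable in $L(H)$. Now choose $w\in S(H)$ and define two tests
\[
\Psi(H)=\{T(u):u\in S(H)\}\cup\{N_\infty(w)\},\qquad \Theta(H)=\Psi(H)\cup\{N_0(w)\}.
\]
As events, both depend only on $\rho|_H$.

\begin{lemma}\label{L:orders}
Let $H\subseteq F$ be nontrivial.
\begin{itemize}
\item[(i)] $\Theta(H)$ has order $r(H)$.
\item[(ii)] $\Psi(H)$ has order at most $r(H)-1$.
\item[(iii)] If $H$ is tight and $p$ is sufficiently large, then the event $\rho|_H=1$ has order $r(H)$.
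\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply Lemma~\ref{L:whitehead} and Proposition~\ref{P:graph} in $L(H)$. Part (ii) follows from Lemma~\ref{L:upper}, since $U$ fixes $\infty$.

For (iii), let $\Lambda$ be the quotient of $L(H)$ by the normal closure of $H$ in $L(H)$. Tightness says that $\Lambda$ has finite abelianization, and we take $p$ prime to its order. We have $|G|^{r(H)}P(\rho|_H=1)=|\Hom(\Lambda,G)|$. The group $U$ acts freely by conjugation on the homomorphisms whose image is not contained in $\pm U$. Hence
\[
|\Hom(\Lambda,G)|\equiv|\Hom(\Lambda,\pm U)|=|\Hom(\Lambda,\{\pm1\})|\pmod q,
\]
and the right side is a positive integer that does not depend on $q$.
\end{proof}

\subsection{Consequences of independence}\label{SS:consequences}
Let $H_1,H_2$ be nontrivial subgroups satisfying the hypothesis of Theorem~\ref{T:main}. Write $r_i=r(H_i)$ and $H=\langle H_1,H_2\rangle$. We fix an odd prime $p$ large enough for Lemmas~\ref{L:powers} and~\ref{L:orders}. Then $H_1$ and $H_2$ are independent in $G$ for every $q$. We draw three conclusions, after which no more counting will be needed.

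\begin{proposition}\label{P:add}
We have $r(H)=r_1+r_2$.
\end{proposition}
\begin{proof}
The event that both $\Theta(H_1)$ and $\Theta(H_2)$ hold has order $r_1+r_2$, and it depends only on $\rho|_H$. Thus $r_1+r_2\le r(H)$. On the other hand, $\Theta(H)$ is a disjoint union of events of the form $\{\rho|_{H_1}=\sigma_1,\ \rho|_{H_2}=\sigma_2\}$. By independence each of these has probability in $|G|^{-r_1-r_2}\ZZ$. Since $\Theta(H)$ has order $r(H)$, we get $r(H)\le r_1+r_2$.
\end{proof}

\begin{proposition}\label{P:conj}
Let $A$ be a free factor of $F$ that contains a conjugate of $H_1$ and a conjugate of $H_2$. Then $\rk A\ge r_1+r_2-1$. If $H_1$ or $H_2$ is tight, then $\rk A\ge r_1+r_2$.
\end{proposition}
\begin{proof}
Let $K_i\subseteq A$ be conjugate to $H_i$, and put $a=\rk A$. Given events $E_i$ depending only on $\rho|_{H_i}$, define
\[
\nu_i(\rho)=|\{\gamma\in G:\gamma\rho\gamma^{-1}\in E_i\}| .
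\]
This function has mean $|G|P(E_i)$. It depends only on the $G$-conjugacy class of $\rho|_{H_i}$. That class is determined by the class of $\rho|_{K_i}$, and hence by the class of $\rho|_A$. By independence,
\begin{equation}\label{E:nu}
\sum_{\rho\in\Hom(A,G)}\nu_1(\rho)\nu_2(\rho)=|G|^{a+2}P(E_1)P(E_2).
\end{equation}
The set counted by $\nu_2(\rho)$ is a union of cosets of the centralizer of $\rho(H_2)$. This centralizer is conjugate to that of $\rho(K_2)$, which contains the centralizer of $\rho(A)$. So the sum of $\nu_2$ over any $G$-orbit in $\Hom(A,G)$ is divisible by $|G|$.

Take $E_i=\Theta(H_i)$. The sum \eqref{E:nu} is divisible by $|G|$, so $E_1\cap E_2$ has order at most $a+1$. As it has order $r_1+r_2$, the first statement follows. If $H_1$, say, is tight, take instead for $E_1$ the event $\rho|_{H_1}=1$. Then $\nu_1$ takes only the values $0$ and $|G|$, so \eqref{E:nu} is divisible by $|G|^2$. Now $E_1\cap E_2$ has order at most $a$, while by Lemma~\ref{L:orders} it still has order $r_1+r_2$.
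\end{proof}

\begin{proposition}\label{P:cut}
Suppose $\rk F=r_1+r_2$. Then in no basis of $F$ is the graph of the test $\Theta(H_1)\cup\Psi(H_2)$ $2$-connected.
\end{proposition}
\begin{proof}
As an event, this test is the intersection of two independent events, of orders at most $r_1$ and at most $r_2-1$. So it has order at most $\rk F-1$. Now apply Proposition~\ref{P:graph}.
\end{proof}

\subsection{Free splittings}
We now turn the last proposition into a splitting of $F$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $H_1$ and $H_2$ are nontrivial, and we keep the notation of Section~\ref{SS:consequences}. Equation~\eqref{E:add} is Proposition~\ref{P:add}. A complement of $L(H)$ in $F$ can be absorbed into a factor in case (i), and serves as $B$ in case (ii). So we may assume that $F=L(H)$, of rank $n=r_1+r_2$. Let $w_i\in S(H_i)$ be the elements used to define the tests, and let $\Gamma$ denote the graph of $\Theta(H_1)\cup\Psi(H_2)$ in whichever basis is under consideration.

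If $S(H_1)\cup S(H_2)$ were not separable in $F$, Lemma~\ref{L:whitehead} would give a basis in which $\Gamma$ has a $2$-connected spanning subgraph. This contradicts Proposition~\ref{P:cut}. By \eqref{E:elliptic}, there is therefore a decomposition $F=F_1*F_2$, with both factors nontrivial, such that each $H_i$ is conjugate into one of the factors.

\medskip
\noindent\emph{Case 1: $H_1$ and $H_2$ are conjugate into different factors.}
Say $H_i$ is conjugate into $F_i$. Then $\rk F_i\ge r_i$, so equality holds and $F_i$ is conjugate to $L(H_i)$. After conjugating the decomposition, we have $F_1=L(H_1)$ and $H_2=gKg^{-1}$ with $L(K)=F_2$. We may multiply $g$ on the right by an element of $F_2$, at the cost of conjugating $K$. We may also multiply it on the left by an element of $F_1$, at the cost of conjugating $H_1$ and $H_2$ simultaneously. So we may assume that either $g=1$, or the normal form of $g$ begins with a nontrivial element of $F_2$ and ends with a nontrivial element of $F_1$. If $g=1$, then (i) holds.

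Suppose $g\ne1$, and put $w=g^{-1}w_2g\in K$. Apply Lemma~\ref{L:whitehead} to $S(H_1)$ and $w_1$ in $F_1$, and to $g^{-1}S(H_2)g$ and $w$ in $F_2$. In the union of the resulting bases, $\Gamma$ contains a $2$-connected subgraph $\Gamma_1$ whose vertices are $0$, $\infty$ and the letters of $F_1$. It also contains a $2$-connected subgraph $\Gamma_2$ whose vertices are the letters of $F_2$.

Let $s\in F_2$ and $s'\in F_1$ be the first and last letters of $g$, and write $w=y_1\cdots y_l$. The word $w_2=gwg^{-1}$ is reduced as written, so the condition $N_\infty(w_2)$ contributes the edges
\[
\{\infty,s\},\qquad\{s'^{-1},y_1\},\qquad\{s'^{-1},y_l^{-1}\}.
\]
Since $w$ is cyclically reduced, $y_1\ne y_l^{-1}$, and one of these two letters differs from $s$. Thus $\Gamma_1$ and $\Gamma_2$ are joined by two edges with no common vertex. It follows that $\Gamma$ is $2$-connected, contradicting Proposition~\ref{P:cut}.

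\medskip
\noindent\emph{Case 2: $H_1$ and $H_2$ are conjugate into the same factor.}
Then a proper free factor $A$ contains $H_1$ and a conjugate $K=g^{-1}H_2g$. By Proposition~\ref{P:conj}, $\rk A=n-1$ and neither $H_i$ is tight.

The set $S=S(H_1)\cup g^{-1}S(H_2)g$ is not separable in $A$. Otherwise \eqref{E:elliptic} would make each of $H_1$ and $K$ conjugate into a factor of a nontrivial decomposition of $A$. The two factors cannot be the same, by Proposition~\ref{P:conj}. They cannot be different, since $\rk A<r_1+r_2$. Fix a basis of $A$ as in Lemma~\ref{L:whitehead}, applied to $S$ and $w_1$. Among all $t$ with $F=A*\langle t\rangle$, choose one for which the reduced word $w_2$ is shortest in the basis obtained by adjoining $t$.

We have $w_2\notin A$. Indeed, otherwise $g\in A$ by malnormality, and then $H\subseteq A$, contrary to $F=L(H)$. So $t^{\pm1}$ occurs in $w_2$. The exponent sum of $t$ in $w_2$ is zero, because $w_2$ is conjugate into $A$.

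The subgraph of $\Gamma$ spanned by $0$, $\infty$ and the letters of $A$ is $2$-connected, but $\Gamma$ is not. Hence there are a vertex $v$ and a nonempty set $\Sigma\subseteq\{t,t^{-1}\}-\{v\}$ such that every edge leaving $\Sigma$ ends at $v$. The edges at $t$ and $t^{-1}$ all come from the condition $N_\infty(w_2)$, so we can read off what this means for $w_2$.

Suppose first that $\Sigma=\{t,t^{-1}\}$. If $v\in\{0,\infty\}$, then no letter of $A$ is adjacent to a letter $t^{\pm1}$ in $w_2$. So $w_2$ is a nonzero power of $t$, which is impossible. If $v$ is a letter of $A$, then every maximal power of $t$ in $w_2$ is preceded by $v^{-1}$ and followed by $v$. Replacing $t$ by $v^{-1}tv$ then shortens $w_2$, contrary to the choice of $t$.

So $\Sigma=\{\tau\}$ with $\tau=t^{\pm1}$. If $v$ is a letter, then every occurrence of $\tau$ in $w_2$ is preceded by $v^{-1}$, and every occurrence of $\tau^{-1}$ is followed by $v$. For $v=\tau^{-1}$ this fails at the first occurrence of $\tau$. For $v$ a letter of $A$, replacing $\tau$ by $v^{-1}\tau$ shortens $w_2$. No edge joins $\tau$ to $0$, so the only possibility left is $v=\infty$. This means that $\tau$ occurs only as the first letter of $w_2$, and $\tau^{-1}$ only as the last. Hence $w_2\in\tau A\tau^{-1}$. By malnormality $gAg^{-1}=\tau A\tau^{-1}$, and so $H_2\subseteq\tau A\tau^{-1}$. This is (ii).
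\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:index}]
Only case (ii) needs an argument. Put $C=A*B$, and map $F$ onto $\ZZ/2\ZZ$ by killing $C$. The kernel is $C*tCt^{-1}*\langle t^2\rangle$, and we have $H_1\subseteq C$ and $H_2\subseteq tCt^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Free separation implies independence. Conversely, suppose the $H_i$ are independent. Then $H_1$ is independent of $\langle H_2,\dots,H_k\rangle$, and repeated use of \eqref{E:add} gives $\sum r(H_i)\le\rk F$. If $k\ge\rk F-1$, it follows that $r(H_i)=1$ for all $i$ with at most one exception. Under either hypothesis we may thus assume that $H_1,\dots,H_{k-1}$ are tight. For $k\ge2$, Theorem~\ref{T:main} gives $F=F_1*F'$ with $H_1\subseteq F_1$ and $H_2,\dots,H_k\subseteq F'$. We conclude by induction on $k$, working in $F'$.
\end{proof}

\subsection{An example}\label{SS:example}
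We finish with a pair that has the shape left open by Theorem~\ref{T:main}. Let $F$ have basis $x,y,z,t$, and put
\[
w_1=[x,y],\qquad w_2=t[x,z]t^{-1}.
\]
Here $r_1=r_2=2$ and neither word is tight. The decomposition in (ii) holds with $A=\langle x,y,z\rangle$ and $B=1$.

This particular pair is dependent in every nonabelian finite group $G$. Given $\rho(x)$, the events $\rho(w_1)=1$ and $\rho(w_2)=1$ are independent, and each has probability $\phi=|C_G(\rho(x))|/|G|$. Their covariance is therefore the variance of $\phi$, which is positive.

For a general pair as in (ii), conjugation by $\rho(t)$ makes the relative position of $\rho|_{H_1}$ and $\rho|_{H_2}$ uniform. So $H_1$ and $H_2$ are independent exactly when the conjugacy classes of the restrictions of $\rho$ to $H_1$ and to $t^{-1}H_2t$ are. To complete the proof of the conjecture, it would suffice to show that these two conjugacy classes cannot be independent in $\SL_2(\FF_p)$ for every $p$.

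\end{document}
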